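# Adding and multiplying random matrices in an arbitrary external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that independent real symmetric or Hermitian random matrices in a common external field have a joint large $N$ limit as soon as the spectral laws of the matrices and of the field converge weakly. No moment, support or regularity assumption is needed. For bounded matrices and any field, we establish Zinn-Justin's addition formula, together with an explicit integral that recovers the spectrum from it. The same results follow for products of positive Hermitian matrices with a character insertion. The main step is that the loop equations have a unique solution at every coupling.

## 1. Introduction

Large independent matrices in generic position are asymptotically free [2]. The spectral law of their sum is therefore given by Voiculescu's formula, and this requires nothing beyond weak convergence of the separate spectral laws [3]. An external field destroys freeness. Let $A,B_1,\dots,B_k$ be $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices. Let $M_i=U_iB_iU_i^*$ be independent, with laws
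$$\frac1{Z_i}\exp\Big(\frac{\beta N}{2}\operatorname{Tr}AM_i\Big)\,dU_i,\tag{1}$$
where $dU_i$ is Haar measure on the orthogonal or unitary group.

For $\beta=2$, Zinn-Justin [1] found that Voiculescu's formula survives in the form $\lambda_1+\lambda_2=\lambda+\omega_A$. Here $\omega_A$ is the resolvent of $A$, and $\lambda-\omega_A$ is the mean diagonal entry of the matrix, as a function of the corresponding eigenvalue of $A$. He found a similar formula for products. His derivation assumes continuous densities and analytic continuation, and it returns to the spectrum through a multivalued functional inversion, following Matytsin [4].

The rigorous theory starts from the free energy $\lim N^{-2}\log Z_i$, obtained by Guionnet and Zeitouni [5]. Guionnet [6] derived Matytsin's Euler equations for the associated free Brownian bridge. The closest result to ours is that of Belinschi, Guionnet and Huang [7]. They prove that the joint law of $(A,M_i)$ converges when $\beta=2$, the $B_i$ are uniformly bounded, and the spectral law of $A$ converges together with its first absolute moment. They also differentiate the free energy, and describe the tilted sum by freeness with amalgamation. See [8] for a recent account and a numerical method.

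This approach has limits. For heavy tails the free energy can be infinite, so the approach does not reach the generality of Voiculescu's theorem. The convergence statement of [7] leaves out $\beta=1$. Finally, we know of no formula that recovers the spectrum from $\lambda$ for a general field.

We remove these restrictions.

- Theorem 1 gives the joint limit for **arbitrary** weak limits of the spectral laws, for both values of $\beta$, with deviation probabilities $e^{-cN^2}$.
- Theorem 2 proves the addition formula for bounded matrices in **every** field, including atomic and singular ones, and inverts it:
$$\int\frac{\mu(du)}{z-u}=\frac1\pi\int_{\mathbb R}\arg\big(z-\lambda(x)\big)\,dx .$$
- Theorem 3 treats products.

We do not use the free energy. We show instead that the loop equations have only one solution, by a maximum principle. Several tools are borrowed. The loop equations, in the form used here, express Voiculescu's liberation gradient [9], and their uniqueness at small coupling is in [10]. The bridge and its Euler equations come from [4,6]. Recursions for mixed traces, and the mixed resolvent, are familiar from two-matrix models [11]. The passage from products to sums is Klyachko's [12].

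Section 2 treats sums, Section 3 treats products, and Section 4 discusses the hypotheses.

## 2. Adding random matrices

We begin with a single matrix.

*Conventions.* Limits are self-adjoint operators affiliated with a von Neumann algebra with finite trace $\tau$. Sums, products and continuous functions of such operators are continuous for convergence in measure [13]. Their joint law is the collection of traces of words in bounded continuous functions of them.

When we pass to a corner with unit $q$, we do **not** renormalize the trace. Laws then have mass at most $1$. By interlacing, the mass of a half-line under the law of $qxq$ is at most its mass under the law of $x$, and the difference is at most $\tau(1-q)$.

The field is $a$, its law is $\alpha$, and $p_J=1_J(a)$. We write $E$ for the conditional expectation onto $W^*(a)$, and regard $Eu$ as a function on $\mathbb R$. We fix a shifted dyadic grid that avoids the atoms of $\alpha$. The notation $I\downarrow x$ refers to the dyadic intervals containing $x$.

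*The loop equations.* Consider a word $w$ whose letters are declared either *fixed* or *moving*. Put
$$\Lambda(w)=\sum_{w=urv}\big[\tau(ur)\tau(v)-\tau(u)\tau(rv)\big],$$
where the sum is over the occurrences of moving letters $r$. Merging adjacent moving letters does not change $\Lambda$.

A bounded pair $(a,m)$ with $\tau(1)\le1$ is a *bounded solution* if
$$\Lambda(w)=\tau([m,a]\,w)\tag{2}$$
for all words in $a$ (fixed) and $m$ (moving). By approximation, bounded Borel functions of $a$ and of $m$ may then be used as letters. If $p$ is a spectral projection of $a$, applying (2) to words in $pa$ and $pmp$ shows that $(pa,pmp)$ is again a bounded solution.

A possibly unbounded pair with $\tau(1)=1$ is a *solution* if there are projections $q_n$, with $\tau(q_n)\to1$, such that each $(q_naq_n,q_nmq_n)$ is a bounded solution.

**Lemma 1.** *Let $M$ have law (1), and let $\tau=N^{-1}\operatorname{Tr}$. Let $P$ be the spectral projection of $A$ for a fixed bounded interval. Let $Q\le P$ be the spectral projection of $PMP$ for $[-R,R]$. Let $w$ be a word whose moving letters are $QMQ$ or bounded real functions of $M$. Its fixed letters are $Q$, $QAQ$, or uniformly bounded matrices of the same symmetry class that are independent of $M$. For each $\epsilon>0$ there is $c>0$ such that, for large $N$,*
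$$\mathbb P\big(|\Lambda(QwQ)-\tau([QMQ,QAQ]w)|>\epsilon\big)\le e^{-cN^2}.$$

*Proof.* Let $G$ be the group of orthogonal or unitary matrices that act as the identity on $\ker Q$. Its elements commute with $P$, and conjugating $M$ by them does not change $Q$. Condition on the fixed letters, on $Q$, and on the $G$-orbit of $M$. Since $PMP$ commutes with $Q$, the conditional law is Haar measure on $G$ weighted by $\exp(\frac{\beta N}2\operatorname{Tr}(QAQ\,QMQ))$. Only bounded matrices remain.

Let $X$ be the vector field on $G$ that changes each moving letter $r$ by $[\kappa,r]$, where $\kappa$ is the skew-adjoint part of $QwQ$. An orthonormal basis $(e_\gamma)$ of the Lie algebra of $G$ satisfies
$$\sum_\gamma e_\gamma Ye_\gamma=-\tfrac\beta2\operatorname{Tr}(QY)\,Q+(1-\tfrac\beta2)\,QY^*Q .$$
The divergence of $X$ for the weighted measure is therefore $N^2h$, with
$$h=-\tfrac\beta2\operatorname{Re}\big(\Lambda(QwQ)-\tau([QMQ,QAQ]w)\big)+O(1/N).$$
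The function $h$ is a polynomial in normalized traces of bounded words, so $|Xh|\le C$.

Integration by parts gives $N^2\,\mathbb E[he^{\theta h}]=-\theta\,\mathbb E[(Xh)e^{\theta h}]$. Hence $\mathbb Ee^{\theta h}\le e^{C\theta^2/2N^2}$, and Chebyshev's inequality bounds the real part. The imaginary part vanishes for $\beta=1$. For $\beta=2$ it is handled by using $iw$. ∎

*Bounded solutions.* Let $(a,m)$ be a bounded solution. Let $\rho$ be the density of the absolutely continuous part of $\alpha$, and put
$$f=Em,\qquad \sigma_I^2=\min_{c\in\mathbb R}\|p_I(m-c)p_I\|_2^2\,/\,\alpha(I).$$
Left and right multiplication by $a$ commute on $L^2(\tau)$. So for each bounded function $r$ of $m$ there is a finite complex measure $K_r$ on $\mathbb R^2$ with
$$\iint\phi(x)\psi(x')\,dK_r=\tau\big(m\,\phi(a)\,r\,\psi(a)\big).$$

**Lemma 2.**

(a) *We have $(x-x')K_r=(Er(x)-Er(x'))\,\alpha\otimes\alpha$, and $f$ can be taken nondecreasing.*

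(b) *For almost every $x$ with $\rho(x)>0$, we have $\sigma_I\to0$ as $I\downarrow x$. For $\alpha$-almost every $x$, we have $|I|\sigma_I/\alpha(I)\to0$.*

*Suppose now that $\alpha$ is absolutely continuous.*

(c) *The restriction of $K_r$ to the diagonal is $f\cdot Er\cdot\alpha$. The joint law of $(a,m)$ is determined by $\alpha$ and $f$.*

(d) *For $\alpha$-almost every $x$ and all $\delta>0$, the compression of $m$ to $p_{(-\infty,x-\delta]}$ is at most $f(x)+1/\delta$. Its compression to $p_{[x+\delta,\infty)}$ is at least $f(x)-1/\delta$.*

*Proof.* (a) Take $w=\phi(a)r\psi(a)$ in (2). Monotonicity follows from $K_m\ge0$.

(b) In the corner $p_I$, use the trace $\tau'=\tau/\alpha(I)$. Let $\hat a$ and $\hat m$ be the centered versions of $p_Ia/\alpha(I)$ and $p_Imp_I$. They satisfy (2) for $\tau'$. Put $\eta=\|[\hat m,\hat a]\|_{L^2(\tau')}$. The words $\hat a\hat m$, $\hat a^2\hat m^2$ and $\hat a\hat m\hat a\hat m$ give
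$$\begin{aligned}
\tau'(\hat a\hat m)&=\tau'(\hat a^2\hat m^2)-\tau'(\hat a\hat m\hat a\hat m)=\eta^2/2,\\
\tau'(\hat a^2\hat m^2)-\tau'(\hat a^2)\tau'(\hat m^2)&=O(\eta),\\
\tau'(\hat a\hat m\hat a\hat m)+\tau'(\hat a\hat m)^2&=O(\eta).
\end{aligned}$$
The constants depend only on bounds for $\|\hat a\|$ and $\|\hat m\|$. Thus $\tau'(\hat a^2)\,\sigma_I^2=O(\eta)$.

At almost every $x$ with $\rho(x)>0$, Lebesgue differentiation shows that $\|\hat a\|$ stays bounded and $\tau'(\hat a^2)\to1/(12\rho(x)^2)$. If $f$ is continuous at $x$, then also
$$\eta^2/2=\tau'\big(\hat a\,(f(a)-f(x))\big)\to0.$$
This proves the first claim. The second follows because $|I|/\alpha(I)\to0$ almost everywhere for the singular part of $\alpha$.

(c) By (b), $\sum_Ip_Imp_I\to f(a)$ in $L^2$ as the dyadic partition is refined. This gives the diagonal part of $K_r$.

Take two solutions with the same $\alpha$ and $f$. Let $D(\phi_1,\dots,\phi_n)$ be the difference of their values of $\tau(\phi_1(a)m\cdots\phi_n(a)m)$. We show by induction on $n$ that $D=0$. This is clear for $n\le1$.

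For $n\ge2$, apply (2) to $w=\phi_1(a)m\cdots m\phi_n(a)$. Its left side involves at most $n-1$ letters $m$. Hence
$$D(x\phi_1,\dots,\phi_n)=D(\phi_1,\dots,x\phi_n).$$
By approximation, any bounded Borel function can be moved from $\phi_1$ to $\phi_n$. So the last $m$ can be replaced by $\sum_Ip_Imp_I$, and then by $f(a)$, without changing $D$. Only $n-1$ letters $m$ remain.

(d) Let $x$ be a continuity point of $f$ at which $\sigma_I\to0$. Put $p=p_{(-\infty,x-\delta]}$ and $q=p_I$, with $I\downarrow x$, and fix $L>f(x)+1/\delta$. In the corner $p+q$, let $r$ be the spectral projection of the compressed $m$ for $(L,\infty)$. Then
$$L\tau(qr)\le\tau(qmqr)+\tau(qmpr).$$
By (b), the first term is at most $f(x)\tau(qr)+o(\tau(q))$. By (a), applied in this corner, the second is at most
$$\frac{\tau(qr)}{\delta-|I|}-\frac{\tau(q)\tau(pr)}{2\|a\|}.$$
It follows that $\tau(pr)\to0$, and so $\tau(r)\to0$. By interlacing, $pmp$ has no spectrum above $L$. The other bound follows by using $(-a,-m)$. ∎

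Call a compact interval $J$ *inner* for $\alpha$ if the support of $\alpha$ has at least two points on each side of $J$. Part (d) has the following consequence.

> (∗) Let $(a_n,m_n)$ be bounded solutions with absolutely continuous fields. Suppose their marginal laws converge weakly to probability measures $\alpha$ and $\mu$. If $J$ is inner for $\alpha$, then $\limsup_n\|1_J(a_n)m_n1_J(a_n)\|<\infty$.

Indeed, take two support points to the right of $J$. Apply (d) at a point $x$ near the first one, with a fixed small $\delta$. The lower bound in (d) holds on a projection whose trace is bounded below. Interlacing and tightness therefore bound $f_n(x)$ from above, and the upper bound in (d) applies to $J$. The left side is symmetric.

*A maximum principle.* Let $s$ be a semicircular element free from $(a,m)$, normalized by
$$\tau(sw)=\sum_{w=usv}\tau(u)\tau(v).\tag{3}$$
Compressing $s$ by a projection in the algebra it is free from preserves these properties [14]. Put
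$$y_t=a+tm+\sqrt t\,s,$$
with law $\nu_t$. The Cauchy transform of $\nu_t$ is bounded by $t^{-1/2}$ [15], so $\nu_t$ has a bounded density. We write $F_x$ for the distribution function of an operator $x$.

**Lemma 3.** *If $(a,m)$ is a bounded solution, so is $(y_t,m)$. If two bounded solutions satisfy $F_a-F_{a'}\le\epsilon$ and $F_m-F_{m'}\le\epsilon$, then $F_{y_t}-F_{y'_t}\le\epsilon$ for all $t>0$.*

*Proof. Step 1: the loop equations.* Equation (2) remains true with $s$ as an additional fixed letter. It suffices to check this on products $n_0c_1n_1\cdots c_ln_l$ with $l\ge1$. Here the $c_j$ are centered polynomials in $s$, and the $n_j$ are polynomials in $a,m$ that are centered for $0<j<l$. On such products both sides vanish by freeness.

Apply this to a word $w$ in $y_t$ and $m$. By (3), the letters $m$ inside $y_t$ contribute
$$t\sum_{w=uy_tv}[\tau(um)\tau(v)-\tau(u)\tau(mv)]=\sqrt t\,\tau([s,m]w).$$
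The remaining terms thus add up to $\tau([m,y_t]w)$, as required.

*Step 2: the Euler equations.* In this proof, $\rho$ and $f$ refer to the pair $(y_t,m)$. Write $\mathcal Cg(z)=\int g(x)\,dx/(z-x)$, and put
$$R=(z-y_t)^{-1},\quad G=\tau(R)=\mathcal C\rho,\quad U=\tau(mR)=\mathcal C(f\rho),\quad V=\tau(mRmR).$$
Write $G(x+i0)=h-i\pi\rho$ and $v=f+h$, with $f=0$ where $\rho=0$. These functions are bounded, locally uniformly in $t>0$. Taking boundary values gives
$$G^2/2=\mathcal C(h\rho),\qquad G^3/3=\mathcal C(h^2\rho-\pi^2\rho^3/3).$$
By (3),
$$\partial_tG=-\partial_zU-G\,\partial_zG,\qquad\partial_tU=V-G\,\partial_zU.$$
Lemma 2(a) and (c) give
$$V=\int\frac{f^2\rho\,dx}{(z-x)^2}+\iint\frac{f(x)-f(x')}{x-x'}\,\frac{\rho(x)\rho(x')\,dx\,dx'}{(z-x)(z-x')}.$$
Restrict to $|x-x'|>\delta$, symmetrize, and let $\delta\to0$. This yields $V-2G\,\partial_zU=-\partial_z\mathcal C(f^2\rho+2fh\rho)$. Consequently, in the sense of distributions,
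$$\partial_t\rho+\partial_x(\rho v)=0,\qquad\partial_t(\rho v)+\partial_x\big(\rho v^2-\tfrac{\pi^2}3\rho^3\big)=0.\tag{4}$$
So $\Psi(x,t)=\tau((x-y_t)_+)$ has locally bounded second derivatives for $t>0$. Almost everywhere they satisfy
$$\Psi_{xx}=\rho,\qquad\xi^2\Psi_{xx}+2\xi\Psi_{xt}+\Psi_{tt}=\rho\,(\xi-v)^2-\tfrac{\pi^2}3\rho^3\quad(\xi\in\mathbb R).\tag{5}$$

*Step 3: comparison.* Let primes refer to the second solution, and put $D=\Psi-\Psi'$. For $\eta>0$, $x_1\le x_2$ and $t\ge0$, define
$$\Phi=D(x_2,t)-D(x_1,t)-\epsilon(x_2-x_1)-\eta(t+\sqrt t).$$
Since $\Psi_x=F_{y_t}$, it suffices to prove $\Phi\le0$.

This holds when $t=0$ and when $x_1=x_2$. The hypothesis on $m,m'$ gives $\Phi\le C(1+\sqrt t)-\eta t$. To the left and to the right of both supports, $D_x\le\epsilon$. So if $\Phi$ is positive somewhere, it attains its maximum at a point with $x_1<x_2$ and $t>0$.

We use Bony's maximum principle [16]. It says that, at a local maximum of a function with bounded second derivatives, the essential lower limit of the largest Hessian eigenvalue is at most $0$. Hence there is a sequence of points tending to our maximum at which (5) holds and $\operatorname{Hess}\Phi\le o(1)$.

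The directions $x_2$ and $x_1$ give
$$\rho(x_2)\le\rho'(x_2)+o(1),\qquad\rho'(x_1)\le\rho(x_1)+o(1).$$
In the bounded direction $(v(x_1),v'(x_2),1)$, formula (5) shows that the second derivative of $\Phi$ is at least
$$\tfrac{\pi^2}3\big(\rho'^3-\rho^3\big)(x_2)+\tfrac{\pi^2}3\big(\rho^3-\rho'^3\big)(x_1)+\tfrac\eta4t^{-3/2}\ \ge\ \tfrac\eta4t^{-3/2}-o(1).$$
This is a contradiction. ∎

**Proposition 4.** *The joint law of a solution $(a,m)$ is determined by its two marginal laws. If $J$ is inner and its endpoints are not atoms of $\alpha$, then $(p_Ja,p_Jmp_J)$ is a bounded solution.*

*Proof.* Adjoin $s$ and put $y_{n,t}=q_ny_tq_n$. By Lemma 3 and interlacing, two solutions with the same marginals have the same $\nu_t$ for all $t>0$.

Fix $t_0>0$ and an interval $J$ that is inner for $\nu_{t_0}$. By (∗), the compressions of $m$ by $1_J(y_{n,t})$ are uniformly bounded for large $n$ and for $t$ near $t_0$. They converge in measure, hence in $L^2$, to
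$$b_t=1_J(y_t)\,m\,1_J(y_t).$$
So $(1_J(y_t)y_t,b_t)$ is a bounded solution with absolutely continuous field. Also $b_t$ is bounded and continuous in measure near $t_0$, hence continuous in $L^2$.

Let $\phi$ be smooth, with $\phi'$ supported in the interior of $J$. Integrate the first equation of (4) in time and let $n\to\infty$. We obtain
$$\frac d{dt}\int\phi\,d\nu_t=\tau\big(\phi'(y_t)b_t\big)+\frac12\iint\frac{\phi'(x)-\phi'(x')}{x-x'}\,d\nu_t\,d\nu_t .$$
Thus the family $(\nu_t)$ determines the function $f$ of this corner. By Lemma 2(c), it determines the joint law of the corner. Letting $\nu_{t_0}(J)\to1$ determines the law of $(y_{t_0},m)$. Letting $t_0\to0$ determines that of $(a,m)$.

For the last assertion, apply (∗) to $(y_{n,1/n},q_nmq_n)$ and pass to the limit in (2). ∎

*Several matrices.* We now return to the model (1).

**Theorem 1.** *Let $\beta\in\{1,2\}$. Suppose the spectral laws of $A,B_1,\dots,B_k$ converge weakly to arbitrary probability measures $\alpha,\mu_1,\dots,\mu_k$ on $\mathbb R$. There are operators $(a,m_1,\dots,m_k)$ with the following properties.*

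1. *Each $(a,m_i)$ is the unique solution with marginals $\alpha$ and $\mu_i$. The algebras $W^*(a,m_i)$ are free with amalgamation over $W^*(a)$. In particular, the joint law does not depend on $\beta$.*
2. *Let $w$ be a word in bounded continuous functions of self-adjoint polynomials. For every $\epsilon>0$ there is $c>0$ such that, for large $N$,*
$$\mathbb P\Big(\big|N^{-1}\operatorname{Tr}w(A,M_1,\dots,M_k)-\tau(w(a,m_1,\dots,m_k))\big|>\epsilon\Big)\le e^{-cN^2}.$$
3. *The joint law depends weakly continuously on $(\alpha,\mu_1,\dots,\mu_k)$.*

*Proof.* List countably many instances of Lemma 1, as follows. Take each $i$, each interval with endpoints in the grid, and each integer $R$. Take all words in $QM_iQ$, $QAQ$, and functions of $A,M_1,\dots,M_k$ from a countable dense subset of $C_0(\mathbb R,\mathbb R)$. Call the quantities estimated in Lemma 1 the *defects*.

We show that any deterministic sequence of configurations, with $N\to\infty$ and every defect tending to zero, converges to a limit satisfying (1) of the theorem. Such sequences exist by Lemma 1.

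This claim also gives assertion 2. Arguing by contradiction, there is an $n$ such that, for $N\ge n$, the deviation is at most $\epsilon$ whenever the first $n$ defects are at most $1/n$. Lemma 1 and a union bound then apply. Assertion 3 follows by a diagonal argument, since assertion 2 holds for all sequences of matrices.

Take a tracial ultraproduct along such a sequence. By tightness, the matrices define affiliated operators $a,m_1,\dots,m_k$. Fix $i$, and write $m=m_i$ and $\mathcal N=W^*(a,m_j:j\ne i)$. For each listed interval $I$ and each $R$, the matrices $Q$ define a projection $q\le p_I$ with
$$\|qmq\|\le R,\qquad\tau(p_I-q)\le\mu_i(\{|u|\ge R\}),\qquad\Lambda(qwq)=\tau([qmq,qaq]w).\tag{6}$$
Moreover $q=p_I$ if $\|p_Imp_I\|<R$. Taking words in $qaq$ and $qmq$, with $I$ and $R$ large, shows that $(a,m)$ is a solution. Proposition 4 fixes its law.

By approximation, (6) holds with fixed letters in $\mathcal N$ and moving letters in $W^*(m)$. We claim that, for such words,
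$$\sum_{w=urv}\big[E(ur)\,E(v)-E(u)\,E(rv)\big]=0\qquad\alpha\text{-almost everywhere}.\tag{7}$$

At an atom $x$, let $I\downarrow x$ in (6). The right side is $O(R|I|)$. Then let $R\to\infty$, so that $q\to p_{\{x\}}$ in $L^2$. This gives (7) at $x$.

Almost every other point $x$ lies inside an inner interval, on which $m$ is bounded by Proposition 4. For $I\downarrow x$ we may thus take $q=p_I$. Then (6) gives
$$|\Lambda(p_Iwp_I)|/\alpha(I)^2\le2\|w\|\,|I|\sigma_I/\alpha(I).$$
The right side tends to $0$ by Lemma 2(b). Martingale convergence now gives (7).

Declaring a letter $\phi(a)$ to be moving adds nothing to (7), because $E(u\phi(a))E(v)=E(u)E(\phi(a)v)$. So (7) holds with arbitrary moving letters from $W^*(a,m)$.

Let $w$ be an alternating product of $E$-centered elements of $\mathcal N$ and $W^*(a,m)$. We show that $Ew=0$ by induction on its length.

- If the length is even, every term of (7) vanishes by induction, except one term $\pm Ew$.
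- If the length is odd and at least three, merge the last and first letters in $\tau(\phi(a)w)$ and center the result. This gives two shorter alternating centered words.

Thus $W^*(a,m_i)$ is free over $W^*(a)$ from the algebra generated by the others, for every $i$. This determines the joint law, independently of the ultrafilter. ∎

We write $\mu_1\boxplus_\alpha\mu_2$ for the law of $m_1+m_2$. Given its spectrum, $M_1+M_2$ again has a law of the form (1). By Theorem 1, $(a,m_1+m_2)$ is therefore the solution with marginals $\alpha$ and $\mu_1\boxplus_\alpha\mu_2$.

*The addition formula.* Let $\omega(\zeta)=\int\alpha(dx)/(\zeta-x)$. The boundary value $\omega_+(x)=\omega(x+i0)$ exists Lebesgue-almost everywhere. For $K>0$ put
$$\Omega=\{x:\ \omega_+(x)\notin(-\infty,2K]\}.$$
This set contains almost every point where $\alpha$ has positive density. Arguments of complex numbers are taken in $[0,\pi]$.

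**Theorem 2.** *Let $\alpha$ be any probability measure on $\mathbb R$.*

(a) *Let $\mu$ be supported in $[-K,K]$, and let $(a,m)$ be the solution with marginals $\alpha,\mu$. There is a nondecreasing $f:\mathbb R\to[-K,K]$ such that $\lambda=f+\omega_+$ satisfies, for all $z>K$ and $\operatorname{Im}\zeta>0$,*
$$1-\tau\Big(\frac1{\zeta-a}\,\frac1{z-m}\Big)=\exp\Big(-\frac1\pi\int_{\mathbb R}\frac{\arg(z-\lambda(x))}{\zeta-x}\,dx\Big),\tag{8}$$
$$\int\frac{\mu(du)}{z-u}=\frac1\pi\int_{\mathbb R}\arg\big(z-\lambda(x)\big)\,dx.\tag{9}$$
*The restriction of $\lambda$ to $\Omega$ is unique almost everywhere, and it determines $\mu$. One can choose $f$ equal to $Em$ at $\alpha$-almost every non-atom.*

(b) *Let $\mu_i$ be supported in $[-K_i,K_i]$, with $K_1+K_2\le K$. The functions $\lambda_1,\lambda_2,\lambda$ attached to $\mu_1$, $\mu_2$ and $\mu_1\boxplus_\alpha\mu_2$ satisfy*
$$\lambda_1+\lambda_2=\lambda+\omega_+\qquad\text{almost everywhere on }\Omega.\tag{10}$$

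(c) *If $\alpha$ is absolutely continuous, let the measures $\mu,\mu_1,\mu_2$ be arbitrary. Define $f=E(p_Jmp_J)$ on each inner interval $J$, and $\lambda=f+\omega_+$. Then $\lambda$ determines $\mu$, and (10) holds $\alpha$-almost everywhere.*

*Proof.* We use the exponential representation of Herglotz functions [17]. If $H$ is the Cauchy transform of a positive measure of finite mass $c$, then
$$1-H(\zeta)=\exp\Big(-\int\frac{\xi(x)\,dx}{\zeta-x}\Big),\qquad\xi=\frac1\pi\arg\big(1-H(x+i0)\big),\qquad\int\xi\,dx=c.\tag{11}$$

First suppose that $\alpha$ has an everywhere positive density. Fix $z>K$, and put $r=(z-m)^{-1}$, $W=Er>0$ and $f=Em$. Every compact interval is inner. Lemma 2(a), and the diagonal formula in Lemma 2(c), pass from these corners to $(a,m)$, because $K_r$ depends continuously in total variation on $m,r\in L^2$.

Since $mr=zr-1$, the first marginal of $K_r$ is $(zW-1)\alpha$. Hence, for almost every $x$,
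$$zW(x)-1=f(x)W(x)+\int\frac{W(x)-W(x')}{x-x'}\,\alpha(dx').$$
The integral converges absolutely for almost every $x$, since $K_r$ is finite. Let $H$ be the Cauchy transform of $W\alpha$, which is the trace in (8). By dominated convergence, the integral equals $W(x)\omega_+(x)-H(x+i0)$. Therefore
$$1-H(x+i0)=W(x)\big(z-\lambda(x)\big).$$
As $W>0$, (11) gives (8) and (9).

For general $\alpha$, let $\alpha_\epsilon$ be its convolution with the Cauchy law of width $\epsilon$. Its boundary function is $\omega(x+i\epsilon)$. By Helly's theorem, the corresponding functions $f_\epsilon$ converge pointwise along a subsequence to a nondecreasing $f$. For all but countably many $z$, the functions $\arg(z-f_\epsilon(x)-\omega(x+i\epsilon))$ then converge almost everywhere.

They are dominated by $\arg(z-K-\omega(x+i\epsilon))$. These majorants also converge almost everywhere. By (11), their integral is $\pi/(z-K)$ for every $\epsilon\ge0$. So the convergence holds in $L^1$.

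The left sides of (8) and (9) converge by Theorem 1. This proves both formulae outside a countable set of $z$, and monotonicity in $z$ extends them to all $z>K$. Also $f_\epsilon\alpha_\epsilon\to(Em)\alpha$ weakly. Since the $f_\epsilon$ are monotone, $f=Em$ at $\alpha$-almost every continuity point of $f$.

Formula (8) determines $\arg(z-\lambda(x))$ almost everywhere, for all rational $z>K$. If $\omega_+(x)$ is not real, this determines $\lambda(x)$. If $\omega_+(x)>2K$, then $\lambda(x)>K$ is the value of $z$ at which the argument drops from $\pi$ to $0$. Conversely, for $z>3K$ the integrand of (9) vanishes off $\Omega$. This proves (a).

For (b), in the field $\alpha_\epsilon$ the function attached to the sum is $E(m_1+m_2)=f_{1,\epsilon}+f_{2,\epsilon}$. Pass to the limit along a common subsequence, using the continuity in Theorem 1. We find that $f_1+f_2$ satisfies (8) for $(a,m_1+m_2)$. Uniqueness on $\Omega$ gives (10).

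For (c), additivity follows from the linearity of $E$. By Proposition 4 and Lemma 2(c), $f$ determines the law of each inner corner. These laws converge to $\mu$ as $\alpha(J)\to1$. ∎

*Remarks.*

1) For $\alpha=\delta_0$ we have $\Omega=(0,1/2K)$, and the left side of (8) is $1-G_\mu(z)/\zeta$, where $G_\mu$ is the Cauchy transform of $\mu$. So $\lambda$ is the functional inverse of $G_\mu$, and (10) is Voiculescu's formula.

2) Replacing $U$ by $U^*$ shows that $(m,a)$ is also a solution. If $\alpha$ has compact support, the mixed resolvent thus has a second representation (8), with the roles of $a$ and $m$ exchanged. The equality of the two representations takes the place of the functional inversion in [1,4].

3) An arbitrary invariant measure tilted by the field has law (1) conditionally on its spectrum. Suppose the spectral laws converge in probability under the tilted measures, which is the saddle point hypothesis of [1]. Then the same limits hold in probability.

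## 3. Multiplying random matrices

Let $\beta=2$. Let $H$ be an irreducible rational representation of $GL(N)$, with character $\chi_H$ and shifted highest weights $h_1>\dots>h_N$. Put $h^0=(N-1,\dots,0)$ and
$$Z(X,Y)=\int e^{N\operatorname{Tr}XUYU^*}dU,$$
identifying vectors with diagonal matrices. Weyl's formula and the Harish-Chandra–Itzykson–Zuber formula give
$$\frac{\chi_H(e^x)}{\dim H}=\frac{Z(h/N,x)}{Z(h^0/N,x)}.\tag{12}$$

Let $M_i=U_ie^{B_i}U_i^*$. Weight Haar measure on $(U_1,U_2)$ by $\chi_H(M_1M_2)$, which is positive, and normalize.

**Theorem 3.** *Suppose the empirical law of the $h_j/N$ and the spectral laws of $B_1,B_2$ converge weakly to probability measures $\alpha,\mu_1,\mu_2$. Then the empirical law of the logarithms of the eigenvalues of $M_1M_2$ converges to $\mu_1\boxplus_\alpha\mu_2$, with deviation probabilities at most $e^{-cN^2}$. With the functions of Theorem 2(c),*
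$$e^{\lambda_1}e^{\lambda_2}=e^{\lambda}\,e^{\omega_+}\qquad\alpha\text{-almost everywhere},\tag{13}$$
*and $\lambda$ determines the limit. If $\mu_1,\mu_2$ have compact support, (13) holds on $\Omega$ and the limit is given by (9).*

*Proof.* We follow [12]. Under unweighted Haar measure, let $\pi^\times$ be the law of the logarithms of the eigenvalues of $M_1M_2$. Let $\pi^+$ be the law of the eigenvalues of $U_1B_1U_1^*+U_2B_2U_2^*$. By Schur orthogonality and by independence, respectively,
$$\int\frac{\chi_H(e^x)}{\dim H}\,d\pi^\times=\prod_{i=1}^2\frac{\chi_H(e^{B_i})}{\dim H},\qquad\int Z(h/N,x)\,d\pi^+=\prod_{i=1}^2Z(h/N,B_i).$$
Both measures have compact support, and the characters span the symmetric polynomials in the $e^{x_j}$. By (12), $\pi^\times$ is therefore proportional to $Z(h^0/N,x)\,\pi^+$.

After the character insertion, the law is proportional to $Z(h/N,x)\,\pi^+$. This is exactly the law of the spectrum of the sum in (1), with $A=h/N$. The $h_j$ are distinct integers, so $\alpha$ has a density bounded by $1$. Theorems 1 and 2 now apply. ∎

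Equation (13) is the multiplication formula of [1]. For the trivial representation, $\alpha$ is the uniform law $u$ on $[0,1]$. So $\boxplus_u$ is free multiplicative convolution in logarithmic coordinates.

The same identity describes tensor products in a field. Let $H_1,H_2$ have uniformly bounded $h_j/N$, with limiting laws $\mu_1,\mu_2$. Let the spectral law of $A$ converge weakly to any $\alpha$. Choose a component $H$ of $H_1\otimes H_2$, of multiplicity $c_H$, with probability
$$\frac{c_H\,\chi_H(e^A)}{\chi_{H_1}(e^A)\,\chi_{H_2}(e^A)}.$$

**Corollary.** *The empirical law of the $h_j/N$ converges in probability to the unique compactly supported $\mu$ such that $\mu\boxplus_\alpha u=\mu_1\boxplus_\alpha\mu_2$.*

*Proof.* Write $h^{(i)}$ for the shifted weights of $H_i$. By (12), for all $X$,
$$\sum_Hc_H\dim H\;Z(X,h/N)\,Z(X,h^0/N)=\prod_{i=1}^2\dim H_i\;Z(X,h^{(i)}/N).$$
Both sides are Laplace transforms of compactly supported measures on Hermitian matrices, so these measures agree. Tilt them by $e^{N\operatorname{Tr}AM}$. The sum in the field $A$ of matrices with spectra $h/N$ and $h^0/N$, with $H$ random as above, then has the same law as the sum with spectra $h^{(1)}/N$ and $h^{(2)}/N$.

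Let $\hat\mu_N$ be the empirical law of the $h_j/N$. By Theorem 1, $\hat\mu_N\boxplus_\alpha u\to\mu_1\boxplus_\alpha\mu_2$ in probability. On the compact set of laws supported in a fixed interval, the map $\mu\mapsto\mu\boxplus_\alpha u$ is continuous by Theorem 1 and injective by Theorem 2. The result follows. ∎

For $A=0$ this is the quantized free convolution of Bufetov and Gorin [18]. For general $A$ it describes the tilted limits that enter the lower bound for Littlewood–Richardson coefficients in [7], where such a description is asked for.

## 4. Conclusion

The addition formula (10) and the multiplication formula (13) hold without any analyticity hypothesis, and (9) turns them into a formula for the spectrum. The existence of the limit requires only weak convergence of the spectral laws, exactly as in zero field.

Two ingredients were essential. Invariance of the untilted measures gives the loop equations. The negative sign of the pressure in (4) makes the problem elliptic, and so gives uniqueness at every coupling.

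The results have the following limits. The closed formula (9) is proved for compactly supported $\mu$. For unbounded $\mu_i$, we linearize $\boxplus_\alpha$ when $\alpha$ is absolutely continuous. For other fields, it is obtained from truncated measures by continuity. Passing from $\mu$ to $\lambda$ still requires solving the loop equations, for which we give no closed form. Finally, Section 3 relies on (12), and so it covers only $\beta=2$.
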